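\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[Factorization with smooth centers]{Factorization of birational maps with
smooth centers in arbitrary characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monoidal transformations. Rees algebras. Pinching.}
\thanks{2020 {\em Mathematics subject classification. 14E05, 14E15.}}

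\begin{document}

\begin{abstract}
Every birational map of projective varieties over an algebraically closed field
is a composition of blow-ups at smooth centers and inverses of such blow-ups.
There is no restriction on the dimension, the characteristic or the
singularities, and resolution of singularities is not used. The centers are
projective spaces. The intermediate varieties are projective, but in general
not normal.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction.}

In characteristic zero, birational geometry is generated by one operation, the
blow-up at a smooth center. By Hironaka's theorem \cite{Hi} a sequence of these
operations makes any variety smooth. By the weak factorization theorem
(\cite{AKMW}, \cite{Wl}) these operations and their inverses connect any two
birational smooth projective varieties.

The elimination algebras of Villamayor \cite{Vi} were designed to produce smooth
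centers in positive characteristic. They lead to a simplified form of the
singularities, the monomial case, and there the procedure stops. Later progress
has mainly concerned the existence of smooth models. Cossart and Piltant proved
resolution for threefolds (\cite{CP1}, \cite{CP2}), by a morphism which is not
constructed as a sequence of blow-ups at smooth centers. Perry and Schreieder
\cite{PS} sketch a proof of resolution when the characteristic is large with
respect to the dimension, and they report an anonymous formal proof in every
characteristic. The existence of smooth models does not by itself say how two
models are related. The known route to factorization in positive characteristic
assumes functorial forms of resolution and of principalization (see \cite{AT}).

Here we prove that blow-ups at smooth centers generate birational equivalence in
every characteristic (Theorem \ref{main}):

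\smallskip
{\em Any birational map of $n$-dimensional projective varieties over an
algebraically closed field is a composition of blow-ups of projective varieties,
and of inverses of these, each center being isomorphic to $\PP^{n-1}$ or to
$\PP^{n-2}$.}
\smallskip

In particular every projective resolution, however it was obtained, is such a
composition (Corollary \ref{res}). For a birational morphism of smooth varieties
the number of steps can be bounded in terms of $n$ alone (Corollary
\ref{bound}).

This falls short of the two classical statements. Unlike in Hironaka's theorem,
inverses of blow-ups are used, and the centers need not be equimultiple. Unlike
in the weak factorization theorem, the intermediate varieties are singular, even
when the two ends are smooth. We do not resolve the monomial case of \cite{Vi}.

No resolution function appears in the proof. Instead of looking for a smooth
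center inside a singular subscheme, we project the subscheme onto a projective
space, and pinch the variety along the projection. The ideal of the subscheme
then defines a smooth center, and its Rees algebra is unchanged in positive
degrees. The pinching is that of Ferrand \cite{Fe}. A hyperplane of the
projective space gives a second smooth center, and with it one generator can be
added to the ideal.

Section \ref{s1} collects some facts on Rees algebras and finite extensions. The
addition of a generator is discussed in Section \ref{s2}. In Section \ref{s3} we
perform it simultaneously on a variety and on a blow-up of it, until both
sequences arrive at the same model. This settles the case of ideals whose zeros
have codimension at least two. The general case is reduced to that one in
Section \ref{s4}, with the help of theorems of Raynaud--Gruson and of de Jong.

\section{Rees algebras and finite extensions.}\label{s1}

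\begin{parrafo}\label{conv}
Fix an algebraically closed field $k$. A {\em variety} is an integral projective
$k$-scheme. Unless otherwise stated, all varieties have dimension $n\geq 2$, and
all ideals are coherent and non-zero. Given an ideal $J\subset\calo_X$, let
$V(J)$ be the subscheme which it defines, and let
$$\Bl_JX=\Proj\Big(\bigoplus_{r\geq 0}J^r\Big)$$
be the blow-up. If $X'\to X$ is birational we write $\Bl_JX'$ for the blow-up of
$J\calo_{X'}$. Recall that $\Bl_{JK}X=\Bl_K\Bl_JX$, and that an invertible factor
does not affect the blow-up. If $u$ is a section of an invertible sheaf, $(u)$
denotes the ideal of its zeros.
\end{parrafo}

\begin{definition}\label{linked}
A blow-up of an $n$-dimensional variety is {\em elementary} if its center, as a
scheme, is isomorphic to $\PP^{n-1}$ or to $\PP^{n-2}$. Two projective models
$X$ and $X'$ of a function field are {\em linked}, say $X\sim X'$, if there are
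projective models
$$X=X_0,\ X_1,\ \dots,\ X_s=X'$$
so that, for each $i$, one of the natural maps $X_i\dashrightarrow X_{i+1}$,
$X_{i+1}\dashrightarrow X_i$ is an elementary blow-up. We call $s$ the
{\em length} of the link.
\end{definition}

A center of dimension $n-1$ need not be a Cartier divisor, so its blow-up can be
non-trivial.

\begin{lemma}\label{same}
Let $\nu:X\to W$ be a finite birational morphism of varieties, and let $\fc$ be
an ideal of $\nu_*\calo_X$ which is contained in $\calo_W$. Then
$\Bl_\fc W=\Bl_\fc X$.
\end{lemma}

\begin{proof}
Over an affine open set of $W$ the morphism is given by an inclusion
$A\subset B$. For $0\neq c\in\fc$ and $b\in B$ we have $b=bc/c$, with
$bc\in\fc$. So the charts $A[\fc/c]$ and $B[\fc/c]$ coincide.
\end{proof}

\begin{definition}
An ideal $J\subset\calo_X$ is {\em thin} if $\dim V(J)\leq n-2$. The unit ideal
is thin.
\end{definition}

\begin{lemma}\label{crit}
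A birational morphism of varieties $f:X'\to X$ is the blow-up of a thin ideal in
each of the following cases.

1) $X$ is normal and $\mathbb Q$-factorial.

2) There is a closed set $Z\subset X$ with $\dim Z\leq n-2$, so that $f$ is an
isomorphism over $X\setminus Z$, and $f^{-1}(Z)$ is the support of an effective
Cartier divisor $E$ for which $\calo(-E)$ is $f$-ample.
\end{lemma}

\begin{proof}
1) The morphism is the blow-up of some ideal $I$ (\cite{Ha}, II.7.17). Let $D$ be
the Weil divisor given by the orders of $I$ at the points of codimension one,
and choose $m\geq 1$ so that $mD$ is Cartier. As $X$ is normal,
$I^m\subset\calo(-mD)$. The ideal $I^m\cdot\calo(mD)$ is thin, and has the same
blow-up as $I$.

2) Set $\widetilde X=\Spec f_*\calo_{X'}$, which is finite over $X$. For $m$
sufficiently divisible, $X'$ is the blow-up of $\widetilde X$ at the ideal
$\fc=f_*\calo(-mE)$. This ideal vanishes on the preimage of $Z$, and that
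preimage contains the zeros of the conductor of $\widetilde X\to X$. Hence a
power $\fc^r$ lies in the conductor. As an ideal of $\calo_X$ it is trivial off
$Z$, and its blow-up is $X'$ by Lemma \ref{same}.
\end{proof}

\section{Pinching, and the addition of a generator.}\label{s2}

\begin{parrafo}\label{pinch}{\bf Pinching.}
We recall what is needed from \cite{Fe}, Theorems 5.4 and 2.2. Let $Z$ be a
closed subscheme of a variety $X$, with ideal $\fa$. Let $\pi:Z\to P$ be a finite
morphism to a projective scheme, so that $\calo_P\to\pi_*\calo_Z$ is injective.
There is a scheme $W$, containing $P$ as a closed subscheme, and a finite
surjective morphism $\nu:X\to W$ which induces $\pi$ on $Z$ and an isomorphism
$X\setminus Z\to W\setminus P$. Its structure sheaf is
$$\calo_W=\nu_*\calo_X\times_{\pi_*\calo_Z}\calo_P\ \subset\ \nu_*\calo_X .$$
Thus $\fa$ is also an ideal of $\calo_W$, and $\calo_W/\fa=\calo_P$. The scheme
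$W$ is integral and proper over $k$.

Invertible sheaves $L$ on $X$ and $M$ on $P$, together with an isomorphism
$L|_Z\cong\pi^*M$, glue to an invertible sheaf on $W$. Compatible sections glue
as well. If $L$ is ample then so is the glued sheaf, because $\nu$ is finite and
surjective. In that case $W$ is a variety in the sense of \ref{conv}.
\end{parrafo}

\begin{proposition}\label{move}
Let $J$ be a thin ideal on a variety $X$, and $H$ a non-zero effective Cartier
divisor. Let $u$ be a section of a very ample sheaf $L$, which does not vanish
identically on any irreducible component of $H$. Set
$$K=J\cdot\calo(-H)+(u).$$
Then $K$ is thin, and there are elementary blow-ups
\begin{equation}\label{valley}
\Bl_JX\longrightarrow W\longleftarrow W_1\longleftarrow\Bl_{JK}X .
\end{equation}
\end{proposition}

\begin{proof}
Set $\fa=J\cdot\calo(-H)$ and $Z=V(\fa)$, so that $\dim Z=n-1$. The zeros of $u$
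on $Z$ form $V(K)$, which is contained in $V(J)\cup(H\cap\{u=0\})$. Hence $K$ is
thin. It follows that $n-1$ general sections $v_1,\dots,v_{n-1}$ of $L$ have no
common zero on $V(K)$, and we obtain a morphism
$$\pi=(u:v_1:\dots:v_{n-1}):Z\longrightarrow P=\PP^{n-1},\qquad
\pi^*\calo(1)=L|_Z .$$
It is finite since $L$ is ample, and surjective since $\dim Z=n-1$. As $P$ is
reduced, $\calo_P\to\pi_*\calo_Z$ is injective.

Let $W$ be the variety obtained by pinching. The ideal of $P$ in $W$ is $\fa$.
By Lemma \ref{same} the blow-up of $W$ at $P$ is $\Bl_\fa X=\Bl_JX$. This is the
first arrow.

The section $u$ glues with the first coordinate of $P$ to a section on $W$. The
ideal $\fb=\fa+(u)\subset\calo_W$ defines a hyperplane of $P$. Let
$W_1=\Bl_\fb W$. This is the second arrow, with center $\PP^{n-2}$.

Since $\fa\subset\fb$ there is a factorization
$\fa\calo_{W_1}=\fb\calo_{W_1}\cdot\fa_1$. We claim that $V(\fa_1)$ maps
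isomorphically onto $P$. Work over an affine open set $\Spec A\subset W$ on which
$u$ is a function. The ideal $\fa_1$ is trivial on the charts where $\fb$ is
generated by an element of $\fa$. The remaining chart is $A[\fa/u]$, and there
$\fa_1$ is generated by $\fa/u$. The natural map
$$A/\fa\longrightarrow A[\fa/u]\big/(\fa/u)$$
is surjective. It is injective because its composition with the map to
$(A/\fa)[1/u]$ is injective, $u$ being a non-zero-divisor on $P$. This proves the
claim.

So the blow-up of $W_1$ at $\fa_1$ is elementary, and it equals
$\Bl_{\fa\fb}W$. Finally, $\fa\fb=\fa^2+u\fa=\fa K$ is an ideal of $\calo_X$. By
Lemma \ref{same}, $\Bl_{\fa\fb}W=\Bl_{\fa K}X=\Bl_{JK}X$.
\end{proof}

\begin{remark}
No condition is imposed on $u$ along $V(J)$. The role of $H$ is to raise the
dimension of $Z$, so that all of $V(J)$ can be sent into a hyperplane by a finite
morphism. However, the factor $J$ is never removed from the ideal. This is why,
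in the next section, we also transform the variety which we want to reach.
\end{remark}

\section{Blow-ups of thin ideals.}\label{s3}

\begin{parrafo}\label{setup}
Fix a thin ideal $I$ on a variety $X$. Set
$$f:X'=\Bl_IX\longrightarrow X,\qquad I\calo_{X'}=\calo(-E).$$
We shall construct an ideal $J$ so that
\begin{equation}\label{goal}
X\sim\Bl_JX=\Bl_JX'\sim X'.
\end{equation}
\end{parrafo}

\begin{definition}
Let $d\geq 1$. A thin ideal $J\subset\calo_X$ has {\em weight} $d$ if
$J\subset I^d$, and the ideal $J'=J\calo_{X'}(dE)$ is thin on $X'$.
\end{definition}

Weights add under products, and $\Bl_JX'=\Bl_{J'}X'$.

\begin{parrafo}\label{start}{\bf The first step.}
Choose a very ample sheaf $L$ so that $I\otimes L$ is generated by its sections
and $f^*L(-E)$ is very ample. Let $a_1,a_2$ be general sections of $I\otimes L$.
They move in a linear system without base points on $X\setminus V(I)$, and the
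same holds on $X'$ for the induced sections of $f^*L(-E)$. Hence
$J_0=(a_1)+(a_2)$ has weight $1$.

Apply Proposition \ref{move} to the unit ideal, with $H=\{a_1=0\}$ and $u=a_2$.
Do the same on $X'$, with the induced sections. This gives links of length three
$$X\sim\Bl_{J_0}X,\qquad X'\sim\Bl_{J_0}X'.$$
\end{parrafo}

\begin{lemma}\label{double}
Let $J$ have weight $d$. Let $L$ be a very ample sheaf for which $f^*L(-dE)$ is
very ample, and let $u$ be any non-zero section of $I^d\otimes L$. If $H$ is a
general hyperplane section of $X$, then $K=J\cdot\calo(-H)+(u)$ has weight $d$,
and there are links of length three
$$\Bl_JX\sim\Bl_{JK}X,\qquad\Bl_JX'\sim\Bl_{JK}X'.$$
\end{lemma}

\begin{proof}
Let $u'$ be the section of $f^*L(-dE)$ induced by $u$. Then $K\subset I^d$, and
$$K'=J'\cdot\calo(-f^*H)+(u').$$
Both $H$ and $f^*H$ move in linear systems without base points. So $H$ has no
component in common with $\{u=0\}$, nor $f^*H$ with $\{u'=0\}$. Apply Proposition
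\ref{move} to $(X,J,H,u)$ and to $(X',J',f^*H,u')$.
\end{proof}

We refer to the replacement of $J$ by $JK$ as a {\em move}. Any ideal obtained
from $J_0$ by moves satisfies the two links in (\ref{goal}). It remains to choose
the moves so that the equality holds too.

\begin{parrafo}\label{prep}{\bf Preparation.}
Starting from $J_0$, make $2n+1$ moves. At the $i$-th move let $d_i$ be the
current weight. Take $L$ so ample that $I^{d_i}\otimes L$ is generated by its
sections, and let $u_i$ be a general section. Call $K_i$ the new factor.

The divisors $\{u_i'=0\}$ on $X'$ are general members of systems without base
points, so no point lies on more than $n$ of them. Set
$$U_i=X'\setminus\{u'_i=0\},\qquad 1\leq i\leq 2n+1.$$
Then:

i) Any two points of $X'$ lie in a common $U_i$.

ii) $K_i\calo_{X'}=\calo(-d_iE)$ on $U_i$.

iii) $K_i$ is a factor of every ideal $J$ obtained by further moves. If $J$ has
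weight $d$, then $J=K_iQ$ with $Q\subset I^{d-d_i}$.
\end{parrafo}

\begin{parrafo}\label{T}{\bf Double points.}
Let $J$ be as in iii). Set $Y=\Bl_JX$ and $Y'=\Bl_JX'=\Bl_IY$, and let
$$g:Y'\longrightarrow Y$$
be the natural morphism. As $Y'$ is closed in $Y\times_XX'$, each fiber of $g$
over a closed point is a closed subscheme of $X'$.

Let $T_i(J)$ be the open subset of the relative Hilbert scheme
$\mathrm{Hilb}^2(Y'/Y)$ whose closed points are the pairs $(y,\xi)$, where
$\xi\subset g^{-1}(y)$ is a subscheme of length two lying over $U_i$. It is of
finite type over $k$.

For any ideal $K$, the variety $\Bl_KY'$ is closed in $Y'\times_Y\Bl_KY$. So
after a move the fibers of $g$ are subschemes of the previous fibers. In
particular, if $T_i(J)$ is empty, it remains empty after any move.
\end{parrafo}

The next lemma adapts the usual dimension count for general projections. A set of
negative dimension is understood to be empty.

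\begin{lemma}\label{drop}
If $T_i(J)\neq\emptyset$, there is a move for which
$$\dim T_i(JK)\leq\dim T_i(J)-1 .$$
\end{lemma}

\begin{proof}
Set $T=T_i(J)$ and $t=\dim T$, and write $J=K_iQ$. Choose $L=L_1\otimes L_2$ as
in Lemma \ref{double}, so that $Q\otimes L_1$ is generated by its sections and
the sections of $I^{d_i}\otimes L_2$ define a projective embedding of $X'$. We
shall take $u$ in the space
$$\Gamma=H^0(X,QI^{d_i}\otimes L)\subset H^0(X,I^d\otimes L).$$

{\em Choice of $u$ and $H$.} Fix $(y,\xi)\in T$. Trivialize $L_1$ and $L_2$ near
$y$, and let $j$ be a generator of $J\calo_{Y,y}$. By \ref{prep}, ii), the ideals
$J$ and $QI^{d_i}$ have the same extension to $Y'$ over $U_i$. So for every
$u\in\Gamma$ the quotient
$$w=u/j$$
is a regular function on $Y'$ near $\xi$.

We claim that the linear map
\begin{equation}\label{eval}
\Gamma\longrightarrow\calo_\xi,\qquad u\longmapsto w|_\xi ,
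\end{equation}
is surjective. The ideal $Q\calo_Y$ is invertible, being a factor of the
invertible ideal $J\calo_Y$. Choose a section $q$ of $Q\otimes L_1$ which
generates it at $y$. Then $j/q$ generates $\calo(-d_iE)$ near $\xi$. The space
$\Gamma$ contains $qb$ for every section $b$ of $I^{d_i}\otimes L_2$. Since these
sections embed $X'$, and $\xi$ is a subscheme of $X'$ of length two, the
functions $b/(j/q)$ span $\calo_\xi$. This proves the claim.

For $u\in\Gamma$ set
$$T^{c}=\{(y,\xi)\in T:\ w|_\xi\in k\},\qquad
T^{0}=\{(y,\xi)\in T:\ w|_\xi=0\}.$$
These closed subsets do not depend on $j$ or on the trivializations, because
functions on $Y$ are constant on $\xi$. By (\ref{eval}), a given point of $T$
imposes one linear condition on $u$ in order to lie in $T^c$, and two in order to
lie in $T^0$. So for a general $u$
$$\dim T^c\leq t-1,\qquad\dim T^0\leq t-2 .$$
Fix such a $u\neq 0$, and choose $H$ general. Then $H$ does not contain the image
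in $X$ of any irreducible component of $T$. So the subset $T^H\subset T$ of
points lying over $H$ has dimension at most $t-1$.

{\em Effect of the move.} Let $h$ be a local equation of $H$. Near $y$ we have
$K\calo_Y=(hj,u)$, so $\Bl_KY$ is the closure in $Y\times\PP^1$ of the graph of
$(hj:u)$. Near $\xi$ we have $K\calo_{Y'}=j\cdot(h,w)$. So there $\Bl_KY'$ is
contained in the subscheme
$$\beta h=\alpha w$$
of $Y'\times\PP^1$, where $(\alpha:\beta)$ are the coordinates of $\PP^1$. The
morphism $\Bl_KY'\to\Bl_KY$ is induced by $g\times\mathrm{id}$.

A closed point of $T_i(JK)$ is therefore determined by a point $(y,\xi)\in T$ and
a closed point $(\alpha:\beta)\in\PP^1$, which satisfy
$$\beta\,h(y)=\alpha\,w|_\xi\quad\text{in }\calo_\xi .$$
There are three possibilities.

a) $h(y)\neq0$. Then $\alpha\neq 0$, the point $(y,\xi)$ lies in $T^c$, and it
determines $(\alpha:\beta)$.

b) $h(y)=0$ and $\alpha=0$. Then $(y,\xi)\in T^H$, and
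$(\alpha:\beta)=(0:1)$.

c) $h(y)=0$ and $\alpha\neq0$. Then $(y,\xi)\in T^0$.

Thus the morphism $T_i(JK)\to T$ has image in $T^c\cup T^H$. Its fibers have
dimension at most one, and they are finite off $T^0$. It follows that
$\dim T_i(JK)\leq t-1$.
\end{proof}

\begin{theorem}\label{thin}
If $I$ is a thin ideal on a variety $X$, then $X\sim\Bl_IX$.
\end{theorem}

\begin{proof}
Proceed as in \ref{start} and \ref{prep}. Apply Lemma \ref{drop} until $T_1$ is
empty, then until $T_2$ is empty, and so on. By \ref{T} we reach an ideal $J$ for
which all $T_i(J)$ are empty.

By \ref{prep}, i), no fiber of $g$ over a closed point now contains a subscheme
of length two. So the proper morphism $g$ is injective and unramified, and hence
it is a closed immersion. As $g$ is surjective and $Y$ is reduced, $g$ is an
isomorphism. This proves (\ref{goal}).
\end{proof}

\section{Factorization of birational maps.}\label{s4}

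The blow-up of a thin ideal leaves the local rings of codimension one unchanged,
so it cannot normalize a variety. We get around this by contracting the divisors
along which the variety is singular.

\begin{proposition}\label{R1}
Every variety $X$ is linked to a variety which is regular in codimension one.
\end{proposition}

\begin{proof}
Choose a very ample sheaf $L$ with a non-zero section $h$ which vanishes on the
singular locus of $X$, and set $H=\{h=0\}$. Let $s_0,\dots,s_m$ be a basis of
$H^0(X,L)$, and let $u_1,\dots,u_{n-1}$ be general sections of $L^{2}$. The ideal
$$K=(h)+(u_1)+\dots+(u_{n-1})$$
has a finite set of zeros, say $S$. Let $X_0=\Bl_KX$, and write
$K\calo_{X_0}=\calo(-E)$. The pull-back of $H$ is $H_0+E$, for an effective
Cartier divisor $H_0$.

The sections $hs_0,\dots,hs_m,u_1,\dots,u_{n-1}$ generate $K\otimes L^2$. They
define a morphism $\psi:X_0\to\PP^{m+n-1}$, and $X_0$ is closed in
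$X\times\PP^{m+n-1}$. Let $\Lambda\cong\PP^{n-2}$ be defined by the vanishing of
the first $m+1$ coordinates. Then $\psi^{-1}(\Lambda)=H_0$ as a scheme. The
composition of $\psi$ with the projection from $\Lambda$ is given by the embedding
$X\subset\PP^m$. So $X_0$ is the closure of the graph of this projection on
$\psi(X_0)$; that is, it is the blow-up of $\psi(X_0)$ at
$\Lambda\cap\psi(X_0)$. In particular $X_0\to\psi(X_0)$ is an isomorphism off
$\Lambda$, and $\calo(-H_0)$ is $\psi$-ample.

The open sets $X_0\setminus H_0$ and $X_0\setminus E$ meet in $X\setminus H$,
which is smooth. Hence there is a finite birational morphism $X_1\to X_0$ which
is the normalization over the first, and an isomorphism over the second. To
obtain it, extend the resulting sheaf on the union to a coherent subsheaf of the
normalization of $\calo_{X_0}$, and take the algebra which it generates.

The morphism $X_1\to X$ satisfies Lemma \ref{crit}, 2), with the set $S$ and the
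pull-back of $E$. So $X\sim X_1$ by Theorem \ref{thin}.

Let $X_1\to\overline X\to\psi(X_0)$ be the Stein factorization, and let
$Z\subset\overline X$ be the preimage of $\Lambda$. Then $\dim Z\leq n-2$. Off
$\Lambda$ the morphism $X_1\to\psi(X_0)$ is the normalization. Therefore
$X_1\to\overline X$ is an isomorphism off $Z$, and $\overline X\setminus Z$ is
normal. Lemma \ref{crit}, 2) applies again, now with the pull-back of $H_0$, and
gives $X_1\sim\overline X$.
\end{proof}

\begin{parrafo}\label{cited}
We use two further results.

A) (\cite{RG}, Premi\`ere partie, 5.7.12.) A proper birational morphism to $X$
which is an isomorphism over a dense open set $U$ is dominated by the blow-up of
an ideal whose zeros lie in $X\setminus U$.

B) (\cite{dJ}, Theorem 7.3 and Corollary 7.4.) Given a function field $F$ over
$k$, there is a smooth projective variety $Y$ with an action of a finite group
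$G$, so that $k(Y/G)$ is a finite purely inseparable extension of $F$.

The following is a standard consequence of B).
\end{parrafo}

\begin{lemma}\label{Qfact}
Every function field $F$ over $k$ has a normal $\mathbb Q$-factorial projective
model.
\end{lemma}

\begin{proof}
The quotient $Y/G$ is normal and projective. It is $\mathbb Q$-factorial, as one
sees by taking norms of local equations of divisors on $Y$. In characteristic
zero it is a model of $F$.

In characteristic $p$, choose a power $q$ of $p$ with $k(Y/G)^q\subset F$. The
field $k(Y/G)^q$ has a model $Y_q$ which is isomorphic to $Y/G$ as an abstract
scheme. Let $X^*$ be the normalization of $Y_q$ in $F$. The morphism
$X^*\to Y_q$ is a finite homeomorphism. So every prime divisor of $X^*$ is the
support of the pull-back of an effective Cartier divisor of $Y_q$, and therefore
has a multiple which is Cartier.
\end{proof}

\begin{theorem}\label{main}
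Let $k$ be an algebraically closed field of arbitrary characteristic, and let
$\varphi:X\dashrightarrow X'$ be a birational map of integral projective
$k$-schemes of dimension $n\geq 1$. Then $\varphi$ is a composition
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_s=X',$$
where each $X_i$ is integral and projective, and each arrow, or its inverse, is
the blow-up at a closed subscheme isomorphic to $\PP^{n-1}$ or to $\PP^{n-2}$.
\end{theorem}

\begin{proof}
If $n=1$, both curves are normalized by blowing up points. Assume $n\geq2$, and
identify the two function fields by means of $\varphi$. Let $X^*$ be a model as
in Lemma \ref{Qfact}. It suffices to show that every projective model $X$ is
linked to $X^*$.

By Proposition \ref{R1} we may assume that $X$ is regular in codimension one. The
map $X\dashrightarrow X^*$ is then defined outside a closed set of dimension at
most $n-2$. Apply \ref{cited}, A) to the closure of its graph. We obtain a thin
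ideal $I$ for which $\Bl_IX\to X^*$ is a morphism. By Lemma \ref{crit}, 1), this
morphism is also the blow-up of a thin ideal. Two applications of Theorem
\ref{thin} give
$$X\sim\Bl_IX\sim X^* .\qedhere$$
\end{proof}

\begin{corollary}\label{res}
If a projective variety over $k$ has a smooth projective model, then it can be
transformed into that model by blow-ups at smooth centers and their inverses.
\end{corollary}

By \cite{CP1} and \cite{CP2} this applies to every projective threefold. In higher
dimension it applies wherever projective resolution is available, and so to the
cases announced in \cite{PS}. Theorem \ref{main} does not depend on any of these
results.

\begin{corollary}\label{bound}
A birational morphism $X'\to X$ of smooth projective varieties of dimension
$n\geq 2$ has a factorization as in Theorem \ref{main} with
$$s\leq 6\,(4n^2+6n+3).$$
\end{corollary}

\begin{proof}
By Lemma \ref{crit}, 1) we are in the setting of Section \ref{s3}. A closed point
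of $T_i(J)$ is determined by a point of $Y'$, together with a subscheme of $X'$ of
length two which contains its image. As $X'$ is smooth, $\dim T_i(J)\leq2n$. So
Lemma \ref{drop} is used at most $2n+1$ times for each $i$. Counting \ref{start}
and \ref{prep}, there are at most
$$1+(2n+1)+(2n+1)^2=4n^2+6n+3$$
steps. Each one contributes three elementary blow-ups on each side of
(\ref{goal}).
\end{proof}

\begin{remark}
No bound of this kind holds for factorizations through smooth varieties, since
there a blow-up at an irreducible smooth center changes the Picard number by at
most one. In (\ref{valley}) the complexity of the ideal is stored in the
singularities of $W$ along its smooth center.
\end{remark}

\end{document}
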